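\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{quoted}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
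\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Finiteness obstructions and Whitehead torsion for RFRS groups]{Virtual vanishing of finiteness obstructions and Whitehead torsion for RFRS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reduced projective class group and the Whitehead group of a finitely generated group which is virtually residually finite rationally solvable (RFRS). We prove that every element of either group becomes trivial upon restriction to a suitable subgroup of finite index. No case of the Farrell--Jones Conjecture is used.

This settles the virtual forms of the finiteness problems of Serre and Wall for such groups: type $\mathrm{FP}$ implies virtually type $\mathrm{FL}$, and every finitely dominated complex has a finite cover of finite homotopy type.

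We also deduce that a closed manifold of dimension at least six with virtually RFRS fundamental group virtually fibres over the circle if and only if one of its finite covers has a finitely dominated infinite cyclic cover.
\end{abstract}

\maketitle

\section{Introduction}

Two basic obstructions in topology take values in the lower $K$-theory of the integral group ring of the fundamental group $G$. Wall's finiteness obstruction \cite{Wall} lies in $\widetilde K_0(\Z G)$, and decides whether a finitely dominated complex is homotopy equivalent to a finite one. Whitehead torsion lies in $\Wh(G)$, and decides whether a homotopy equivalence is simple and whether a high-dimensional $h$-cobordism is a product. It is conjectured that both groups vanish when $G$ is torsion-free, see \cite{LR}. This would answer Serre's question \cite{Serre} whether every group of type $\mathrm{FP}$ is of type $\mathrm{FL}$.

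The conjecture is known for many iterated amalgams and HNN extensions by the work of Waldhausen \cite{Wald}, and for torsion-free virtually polycyclic groups by that of Farrell--Hsiang \cite{FH}. It follows from the Farrell--Jones Conjecture, and so holds for torsion-free groups which are hyperbolic (Bartels--L\"uck--Reich \cite{BLR}), $\mathrm{CAT}(0)$ (Bartels--L\"uck \cite{BL}), or virtually solvable (Wegner \cite{Weg}). These results rest on a decomposition of the group or on an action on a well-behaved space. It is not known whether they pass from the quotients of a group to the group itself when the quotients separate its elements.

We consider a class defined by just such a residual condition, namely Agol's \emph{RFRS groups} \cite{Agol}. Kielak \cite{Kie} showed that an infinite finitely generated RFRS group virtually maps onto $\Z$ with finitely generated kernel precisely when its first $L^2$-Betti number vanishes, and Fisher \cite{Fis} extended this to higher homological finiteness properties. In order to pass from finiteness properties of a kernel to a fibration of a manifold one has to deal with both obstructions above. For subgroups of right-angled Artin groups this is taken care of by the Farrell--Jones Conjecture. For RFRS groups in general it was, as far as we know, open whether the obstructions can be removed even in a finite cover. We show that they can.

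\begin{mainthm}[\ref{main}]
Let $G$ be a finitely generated virtually RFRS group. For every element $\alpha$ of $\widetilde K_0(\Z G)$ or of $\Wh(G)$ there exists a subgroup $H\leq G$ of finite index such that the restriction of $\alpha$ to $H$ is zero.
\end{mainthm}

The subgroup depends on $\alpha$, and we do not prove that the groups $\widetilde K_0(\Z G)$ and $\Wh(G)$ themselves vanish. The virtual statement does however suffice for the virtual forms of the finiteness problems.

\begin{maincor}[\ref{finite}]
A connected finitely dominated CW-complex with virtually RFRS fundamental group has a finite cover which is homotopy equivalent to a finite complex. A virtually RFRS group of type $\mathrm{FP}$ is virtually of type $\mathrm{FL}$; if it is also finitely presented, then it is virtually of type $\mathrm{F}$.
\end{maincor}

It also shows that there is no $K$-theoretic obstruction to virtual fibring.

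\begin{maincor}[\ref{fibring}]
Let $M$ be a closed connected smooth manifold of dimension at least $6$ with virtually RFRS fundamental group. Then $M$ virtually fibres over the circle if and only if some finite cover of $M$ has a connected, finitely dominated, infinite cyclic cover.
\end{maincor}

The proof has two halves. Firstly, a class which is trivial over the Novikov ring of an integral character is trivial in a finite cyclic cover (Section~\ref{sec:descent}). This is in the spirit of the computation of the Whitehead group of the Novikov ring by Pajitnov--Ranicki \cite{PR}, and of Farrell's observation \cite{FarNil} that Nil classes are killed by transfers. We give a direct argument.

Secondly, every class becomes trivial over the Novikov ring of some character of some subgroup of finite index. The idea that linear algebra over a skew-field containing $\Q G$ can be carried out in such Novikov rings is due to Kielak \cite{Kie}. It was extended to other fields by Jaikin-Zapirain \cite{JZ}, and recast in terms of orders by Okun--Schreve \cite{OS}. We need more than invertibility: we have to control the $K_1$-classes of the elements that we invert, and we have to work over $\Z$. To this end we construct a ring of periodic matrices (Section~\ref{sec:periodic}). With rational coefficients it contains a skew-field, and its $p$-adic completions contain discrete valuation rings (Section~\ref{sec:fields}). Localisation and d\'evissage then finish the proof.

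\tableofcontents

\section{Preliminaries}

Modules are left modules, and matrices act on row vectors from the right. Throughout, $\Lambda$ denotes a non-zero commutative ring.

\subsection{RFRS groups}

\begin{dfn}[\cite{Agol}]\label{rfrs}
A group $G$ is \emph{RFRS} if it has a chain $G=G_0\geq G_1\geq\dots$ of normal subgroups of finite index with trivial intersection, such that
\[ N_i=\ker\big(G_i\to H_1(G_i;\Q)\big) \]
is contained in $G_{i+1}$ for every $i$.
\end{dfn}

The subgroups $N_i$ are normal in $G$ and form a descending chain with trivial intersection. We write
\[ A_i=G_i/N_i\leq \Gamma_i=G/N_i. \]
If $G$ is finitely generated then $A_i$ is free-abelian of finite rank. If moreover $G$ is non-trivial then so is $A_0$, since otherwise the chain would be constant; in particular $G$ is infinite and every $A_i$ is non-trivial. Intersecting the chain with a subgroup shows that subgroups of RFRS groups are RFRS.

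\subsection{Lower \texorpdfstring{$K$}{K}-groups and restriction}

For a ring $R$ we let $\mathrm E_m(R)\leq \GL_m(R)$ be the subgroup generated by the elementary matrices. Recall that $\widetilde K_0(\Z G)$ is the quotient of $K_0(\Z G)$ by the classes of free modules, and that $\Wh(G)$ is the quotient of $K_1(\Z G)$ by the classes of the units $\pm g$ with $g\in G$. More generally, a \emph{trivial unit} of $\Lambda G$ is one of the form $\lambda g$ with $\lambda\in\Lambda^\times$ and $g\in G$.

If $H\leq G$ has index $q<\infty$, then $\Lambda G$ is a free $\Lambda H$-module on a right transversal of $H$. Right multiplication gives a ring homomorphism $\Lambda G\to M_q(\Lambda H)$, which induces the \emph{restriction} $K_n(\Lambda G)\to K_n(\Lambda H)$. Restriction preserves classes of free modules and classes of trivial units, and so is defined on $\widetilde K_0$ and $\Wh$.

\subsection{Novikov rings and Malcev--Neumann series}

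Let $\psi\colon H\to\Z$ be a non-zero homomorphism. The \emph{Novikov ring} $\widehat{\Lambda H}_\psi$ consists of the formal sums $\sum_{u\in H}\lambda_u u$ which, for every $C$, have only finitely many non-zero terms with $\psi(u)\leq C$. Pick $t\in H$ mapping to the positive generator of $\psi(H)$, put $S=\Lambda[\ker\psi]$, and let $\sigma(s)=tst^{-1}$. Then $\Lambda H$ and $\widehat{\Lambda H}_\psi$ are the rings $S_\sigma[t^{\pm1}]$ and $S_\sigma(\!(t)\!)$ of twisted Laurent polynomials and series.

If $A$ is an ordered abelian group, then $\Lambda(\!(A)\!)$ denotes the commutative ring of formal sums over $A$ with well-ordered support. It is a field when $\Lambda$ is a field \cite{Neu}.

\subsection{The localisation sequence}

Let $R$ be a ring without $\Z$-torsion. We write $\cH(R)$ for the exact category of $R$-modules $M$ which are killed by a non-zero integer and admit a resolution
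\begin{equation}\label{resolution}
0\to P_1\to P_0\to M\to0
\end{equation}
by finitely generated projective modules. It is the direct sum of its $p$-primary parts $\cH_p(R)$. By Quillen's resolution theorem \cite{Qui}, the category of all modules admitting a resolution \eqref{resolution} has the same $K$-theory as $R$. We thus get maps $\iota\colon K_n(\cH(R))\to K_n(R)$.

\begin{thm}[Localisation theorem, see \cite{Gra}]\label{localisation}
For every $n\geq0$ the sequence
\[ K_n(\cH(R))\xrightarrow{\ \iota\ }K_n(R)\longrightarrow K_n(\Q\otimes_\Z R) \]
is exact.
\end{thm}

For a prime $p$, finitely generated projective $R/p$-modules are objects of $\cH(R)$. Composing with $\iota$ gives the \emph{transfer} $\tau\colon K_n(R/p)\to K_n(R)$.

\begin{lem}\label{natural}
Let $R\to R'$ be a homomorphism of rings without $\Z$-torsion.
\begin{enumerate}
\item Base change is an exact functor $\cH(R)\to\cH(R')$, and it commutes with $\iota$ and with $\tau$.
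\item The transfer kills $[R/p]\in K_0(R/p)$, and it kills the class in $K_1(R/p)$ of the reduction of any unit of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $M\in\cH(R)$ the map $P_1\to P_0$ in \eqref{resolution} is rationally invertible. Since $R'\otimes_RP_1$ has no $\Z$-torsion, the map stays injective after base change, and so $\operatorname{Tor}_1^R(R',M)=0$. The modules which admit a resolution \eqref{resolution} and satisfy this vanishing condition form an exact category containing $\cH(R)$ and the finitely generated projectives. Base change is exact on it, and the resolution theorem applies to it. The claim follows.

(2) Use additivity for the sequence $0\to R\xrightarrow{p}R\to R/p\to0$, on which a unit of $R$ acts by right multiplication.
\end{proof}

\section{Descending from the Novikov ring}\label{sec:descent}

In this section $S$ is any ring, and $\sigma$ is an automorphism of $S$. We write
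\[ R=S_\sigma[t^{\pm1}],\qquad R_+=S_\sigma[t],\qquad \widehat R=S_\sigma(\!(t)\!),\qquad \widehat R_+=S_\sigma[\![t]\!]. \]
A \emph{Witt matrix} is a matrix in $I+M_m(t\widehat R_+)$. The Witt matrices of a given size form a group.

\begin{lem}\label{factor}
For every $U\in\mathrm E_m(\widehat R)$ there is $U_0\in\mathrm E_m(R)$ such that $U_0^{-1}U$ is a Witt matrix.
\end{lem}

\begin{proof}
Write $U$ as a product of elementary matrices, and let $U_0$ be obtained by truncating the off-diagonal entry of every factor in degree $N$. Multiplication is $t$-adically continuous, and so $U_0^{-1}U$ tends to $I$ as $N\to\infty$.
\end{proof}

Let $R^{(n)}\subseteq R$ be the subring generated by $S$ and $t^{\pm n}$. The $R^{(n)}$-module $R$ is free on $1,t,\dots,t^{n-1}$, so we may restrict modules and matrices from $R$ to $R^{(n)}$.

\begin{prop}\label{descent}
The following hold for all sufficiently large $n$.
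\begin{enumerate}
\item If $P$ is a finitely generated projective $R$-module such that $\widehat R\otimes_RP$ is stably free, then $P$ is stably free over $R^{(n)}$.
\item If the image of $\alpha\in K_1(R)$ in $K_1(\widehat R)$ is the class of a Witt matrix, then $\alpha$ restricts to zero in $K_1(R^{(n)})$.
\end{enumerate}
How large $n$ has to be depends on $P$, respectively on $\alpha$.
\end{prop}

\begin{proof}
We start by describing the restriction $\rho(X)$ of a matrix $X=\sum_jX_jt^j$ over $R_+$ of degree at most $d$, assuming that $d\geq1$ and $n\geq3d$. It consists of blocks indexed by $\{0,\dots,n-1\}^2$. As $t^iX=\sum_j\sigma^i(X_j)t^{i+j}$, we have
\[ \rho(X)=\rho_0(X)+\rho_1(X), \]
where $\rho_0(X)$ has the block $\sigma^i(X_j)$ in position $(i,i+j)$ when $i+j<n$, and $\rho_1(X)$ has the block $\sigma^i(X_j)t^n$ in position $(i,i+j-n)$ when $i+j\geq n$. The map $\rho_0$ is multiplicative, since it is the reduction of $\rho$ modulo $t^n$.

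If $Y$ is another such matrix, then the non-zero blocks of $\rho_1(X)\rho_0(Y)$ lie in rows of index at least $n-d$ and in columns of index less than $2d$. These two sets of indices are disjoint, and hence
\begin{equation}\label{corner}
I+\rho_1(X)\rho_0(Y)\ \text{ is a product of elementary matrices over }R^{(n)}.
\end{equation}

(1) After adding a free module to $P$ we may assume that $\widehat R\otimes_RP$ is free. Let $e$ be an idempotent matrix over $R$ with image $P$. Once bordered by enough zeroes, $e$ is conjugate over $\widehat R$ to a diagonal matrix $e_0$ with entries $0$ and $1$. Bordering again and replacing the conjugating matrix $U$ by $U\oplus U^{-1}$, we obtain $e=Ue_0U^{-1}$ with $U\in\mathrm E_m(\widehat R)$. Take $U_0$ from Lemma~\ref{factor}. The idempotent $f=U_0^{-1}eU_0$ has entries in $R$, and is the conjugate of $e_0$ by a Witt matrix. Thus $f$ is a matrix over $R_+$ with constant term $e_0$. Let $d\geq1$ bound its degree.

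For idempotents $E$ and $F$, the matrix
\[ u(E,F)=I+(E-F)(2F-I) \]
satisfies $E\,u(E,F)=u(E,F)\,F$. By \eqref{corner},
\[ u(\rho(f),\rho_0(f))=I+\rho_1(f)\rho_0(2f-I) \]
is invertible. So is $u(\rho_0(f),\rho_0(e_0))$, being block unitriangular. Therefore $\rho(f)$ is conjugate to $\rho_0(e_0)$, whose image is free.

(2) After stabilising, $\alpha$ is represented by $B\in\GL_m(R)$ with $B=UW$, where $U\in\mathrm E_m(\widehat R)$ and $W$ is a Witt matrix. With $U_0$ as in Lemma~\ref{factor}, the matrix $V=U_0^{-1}B$ represents $\alpha$ and is a Witt matrix. Both $V$ and $V^{-1}$ thus have entries in $R\cap\widehat R_+=R_+$ and constant term $I$. Let $d\geq1$ bound their degrees. The matrix
\[ \rho(V)\rho_0(V^{-1})=I+\rho_1(V)\rho_0(V^{-1}) \]
is trivial in $K_1(R^{(n)})$ by \eqref{corner}, and so is the unitriangular matrix $\rho_0(V^{-1})$.
\end{proof}

\section{Periodic matrices}\label{sec:periodic}

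In this section and the next, $G$ is a non-trivial finitely generated RFRS group, with $G_i,N_i,A_i$ and $\Gamma_i$ as in and after Definition~\ref{rfrs}. We fix a word metric $d(a,b)=|a^{-1}b|$ on $G$.

\subsection{Heights}

For every $i$ choose a basis of $A_i$, and a function $h_i\colon G\to A_i$ satisfying
\[ h_i(ug)=uN_i+h_i(g)\qquad\text{for }u\in G_i,\ g\in G. \]
Put $\eta_k=(h_0,\dots,h_k)\colon G\to\Z^{n_k}$, order $\Z^{n_k}$ lexicographically, and set
\[ \Delta^k(a,b)=\eta_k(b)-\eta_k(a). \]
The function $\Delta^k$ is invariant under the diagonal left action of $G_k$. It therefore takes finitely many values on pairs at distance $1$, and the absolute values of its coordinates are bounded by a constant multiple of $d$.

\begin{lem}\label{order}
The map $\eta_k$ induces an injection $\Gamma_k\to\Z^{n_k}$. The resulting total order on $\Gamma_k$ is invariant under right multiplication by $\Gamma_k$ and under left multiplication by $A_k$.
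\end{lem}

\begin{proof}
If $u\in N_k$, then $\eta_k(ug)=\eta_k(g)$. Otherwise let $i\leq k$ be minimal with $u\notin N_i$. Then $u\in G_i$, either because $i=0$ or because $N_{i-1}\leq G_i$. The first non-zero component of $\Delta^k(g,ug)$ is thus $uN_i$, independently of $g$. This proves injectivity and right invariance. Left invariance follows from that of $\Delta^k$.
\end{proof}

\subsection{Tame matrices}

We consider matrices $x\colon G\times G\to\Lambda$. Such a matrix is \emph{$G_k$-periodic} if $x(ua,ub)=x(a,b)$ for all $u\in G_k$, and \emph{periodic} if this holds for some $k$.

\begin{dfn}
Let $T\geq1$. A vector $c\in\R^n$ is \emph{$T$-steep} if $c_j\geq Tc_{j+1}$ for $1\leq j\leq n$, where by convention $c_{n+1}=1$. A matrix $x$ is \emph{$(k,T)$-tame} if it is $G_k$-periodic and
\begin{equation}\label{tame}
d(a,b)\leq c\cdot\Delta^k(a,b)+Tc_1
\end{equation}
for all $(a,b)\in\supp x$ and all $T$-steep $c\in\R^{n_k}$. We write $\cP_k(\Lambda)$ for the set of matrices which are $(k,T)$-tame for some $T$.
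\end{dfn}

Note that a $(k,T)$-tame matrix is $(k,T')$-tame for every $T'\geq T$.

\begin{lem}\label{ring}
\begin{enumerate}
\item The set $\cP_k(\Lambda)$ is a ring under matrix multiplication. It contains every $G_k$-periodic matrix on whose support $d$ is bounded.
\item We have $\cP_k(\Lambda)\subseteq\cP_{k+1}(\Lambda)$.
\item For $x\in\cP_k(\Lambda)$ the set $\Delta^k(\supp x)$ is well-ordered, and $d$ is bounded on every fibre of $\Delta^k|_{\supp x}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $n=n_k$ and $\Delta^k=(\Delta_1,\dots,\Delta_n)$.

(1) Let $x$ be $(k,T)$-tame and $y$ be $(k,T')$-tame. If $x(a,b)y(b,b')\neq0$ and $c$ is $(T+T')$-steep, then
\[ d(a,b)+d(b,b')\leq c\cdot\Delta^k(a,b')+(T+T')c_1. \]
So every entry of $xy$ is a finite sum, and $xy$ is $(k,T+T')$-tame. The same estimate for three factors gives associativity. For the last claim use that $c_1\geq\dots\geq c_n\geq1$, and take $T$ larger than $d+\sum_j|\Delta_j|$ on the support.

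(2) It suffices to append one coordinate $\Delta_{n+1}$, with $|\Delta_{n+1}|\leq Ld$ say. Suppose that $x$ satisfies \eqref{tame}, let $c\in\R^{n+1}$ be $T(1+L)$-steep, and put $\mu=1+Lc_{n+1}$. Since $\mu\leq(1+L)c_{n+1}$, the vector $\mu^{-1}(c_1,\dots,c_n)$ is $T$-steep. Hence
\[ \mu d\leq\sum_{j\leq n}c_j\Delta_j+Tc_1 \]
on $\supp x$. Now add the inequality $-Lc_{n+1}d\leq c_{n+1}\Delta_{n+1}$.

(3) The second claim is immediate from \eqref{tame}. For the first, fix $j$, and put $c_l=T^{j-l}\lambda$ for $l\leq j$ and $c_l=T^{n+1-l}$ for $l>j$. This vector is $T$-steep for large $\lambda$. Dividing \eqref{tame} by $\lambda$ and letting $\lambda\to\infty$ gives
\[ \sum_{l\leq j}T^{j-l}\Delta_l\geq-T^j. \]
Thus on $\supp x$ the integer $\Delta_j$ is bounded below once $\Delta_1,\dots,\Delta_{j-1}$ are fixed. The lexicographic minimum of any non-empty subset can therefore be found one coordinate at a time.
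\end{proof}

We put $\cP(\Lambda)=\bigcup_k\cP_k(\Lambda)$. It contains $\Lambda G$, with $g\in G$ corresponding to the permutation matrix supported on the pairs $(a,ag)$. Entries can be lifted and divided without enlarging the support, and so
\[ \cP(\Z)/p^n=\cP(\Z/p^n). \]

\begin{dfn}
A \emph{monomial} is a periodic matrix with exactly one non-zero entry in every row and every column, this entry being a unit of $\Lambda$. A matrix $z$ is \emph{positive} if for some $k$ we have $z\in\cP_k(\Lambda)$ and $\Delta^k>0$ on $\supp z$.
\end{dfn}

Monomials are units of $\cP(\Lambda)$ by Lemma~\ref{ring}(1). The condition defining positivity persists when $k$ is increased.

\begin{lem}\label{positive}
If $z$ is positive, then $1-z$ is a unit of $\cP(\Lambda)$. Moreover, with $k$ as in the definition, there is $T'$ such that
\begin{equation}\label{strict}
1\leq d(a,b)\leq c\cdot\Delta^k(a,b)
\end{equation}
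for all $(a,b)\in\supp z$ and all $T'$-steep $c$.
\end{lem}

\begin{proof}
Let $z$ be $(k,T)$-tame, put $n=n_k$ and $T'=T+T^{n+1}$, and let $c$ be $T'$-steep. Take $(a,b)\in\supp z$, and let $\Delta_j\geq1$ be the first non-zero coordinate of $\Delta=\Delta^k(a,b)$. Define a $T$-steep vector $c'$ by
\[ c'_l=T^{j+1-l}c_{j+1}\ \text{ for }l\leq j,\qquad c'_l=c_l\ \text{ for }l>j. \]
Then
\[ (c-c')\cdot\Delta=(c_j-Tc_{j+1})\Delta_j\geq T^{n+1}c_{j+1}\geq Tc'_1, \]
and so \eqref{tame} for $c'$ implies \eqref{strict}.

It follows that $c\cdot\Delta^k\geq\max(m,d)$ on the support of $z^m$. Hence every entry of $\sum_{m\geq0}z^m$ is a finite sum, and this matrix is a $(k,T')$-tame inverse of $1-z$.
\end{proof}

\subsection{Passing to finite index}

Let $W(\Lambda)\leq K_1(\cP(\Lambda))$ be the subgroup generated by the classes of the monomials and of the units $1-z$ with $z$ positive.

\begin{prop}\label{criterion}
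\begin{enumerate}
\item Let $P$ be a finitely generated projective $\Lambda G$-module. If $\cP(\Lambda)\otimes_{\Lambda G}P$ is stably free, then $P$ is stably free over $\Lambda H'$ for some $H'\leq G$ of finite index.
\item If $\alpha\in K_1(\Lambda G)$ maps into $W(\Lambda)$, then the restriction of $\alpha$ to some $H'\leq G$ of finite index is the class of a trivial unit.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the assumption is witnessed by finitely many matrix identities. These involve finitely many elements of $\cP(\Lambda)$, which in the second case include certain monomials $m$, certain positive elements $z$, and the inverses of these $m$ and $1-z$. Choose $k$ and $T$ so that all of the elements are $(k,T)$-tame, and so that every $z$ satisfies \eqref{strict} for $T$-steep vectors.

Put $H=G_k$. For an integral $T$-steep vector $c$, the function $h=c\cdot\eta_k$ satisfies
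\[ h(ug)=\psi(u)+h(g)\qquad\text{for }u\in H,\ g\in G, \]
where $\psi\colon H\to\Z$ is a homomorphism. As $A_k$ is non-trivial, we have $\psi\neq0$ if $c$ is steep enough. Fix such a $c$, and write $\psi(H)=e\Z$ with $e>0$. Choose a right transversal $g_1,\dots,g_q$ of $H$ with
\[ 0\leq h(g_1)\leq\dots\leq h(g_q)<e. \]

Let $\mathcal B\subseteq\cP_k(\Lambda)$ be the subring of matrices on whose support $d-c\cdot\Delta^k$ is bounded above. It contains $\Lambda G$ and all of our elements. Define
\[ \theta\colon\mathcal B\to M_q(\widehat{\Lambda H}_\psi),\qquad \theta(x)_{ij}=\sum_{u\in H}x(g_i,ug_j)\,u. \]
The entries lie in the Novikov ring, because on their supports an upper bound for $\psi(u)$ gives one for $d(g_i,ug_j)$. By periodicity $\theta$ is a ring homomorphism, and on $\Lambda G$ it is the homomorphism which defines restriction. We now use the notation of Section~\ref{sec:descent} with $R=\Lambda H$, so that $R^{(n)}$ is the group ring of $H'=\psi^{-1}(ne\Z)$.

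In the first case, applying $\theta$ to our identities shows that $\widehat R\otimes_RP$ is stably free. Proposition~\ref{descent}(1) completes the proof.

In the second case, $\theta(m)$ is a monomial matrix whose non-zero entries are trivial units, so its class is that of a trivial unit. If $u$ lies in the support of $\theta(z)_{ij}$, then \eqref{strict} gives
\[ \psi(u)+h(g_j)-h(g_i)>0. \]
Hence $\psi(u)\geq0$, with equality only when $i<j$. So $\theta(1-z)$ is the product of a unitriangular matrix and a Witt matrix. It follows that after subtracting the class of a trivial unit from the restriction of $\alpha$ to $H$, we obtain a class to which Proposition~\ref{descent}(2) applies.
\end{proof}

\section{Skew-fields and valuation rings}\label{sec:fields}

The ring $\cP(\Lambda)$ has many zero divisors. We now single out a subring in which Gaussian elimination is possible. In this section $\Lambda$ is a field or $\Z/p^n$, with maximal ideal $\m$ and residue field $\kappa$, and \emph{reduction} means reduction modulo $\m$.

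We compare series with fractions inside a ring of Malcev--Neumann series, as Funke--Kielak do in \cite[Section 5]{FK}. Following Jaikin-Zapirain \cite{JZ} we use amenable quotients, here the virtually abelian groups $\Gamma_k$. The action of the group ring of a right-ordered group on well-ordered series goes back to Dubrovin \cite{Dub}.

\subsection{The virtually abelian quotients}

Order $\Gamma_k$ as in Lemma~\ref{order}. Let $\cM_k(\Lambda)$ be the set of $\Gamma_k\times\Gamma_k$-matrices over $\Lambda$ which are invariant under the diagonal left action of $A_k$, and whose rows have well-ordered support. A transversal of $A_k$ identifies it with the ring
\[ M_q\big(\Lambda(\!(A_k)\!)\big),\qquad q=|G:G_k|, \]
by the formula used for $\theta$ above. A scalar $u\in A_k$ corresponds to the permutation matrix supported on the pairs $(\gamma,u\gamma)$. As before, right multiplication embeds $\Lambda\Gamma_k$ in $\cM_k(\Lambda)$. By Lemma~\ref{ring}(3), the formula
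\[ \pi_k(x)(aN_k,bN_k)=\sum_{b'\in bN_k}x(a,b') \]
defines a ring homomorphism $\pi_k\colon\cP_k(\Lambda)\to\cM_k(\Lambda)$ extending $\Lambda G\to\Lambda\Gamma_k$.

Let $Z_k\subseteq\Lambda A_k$ be the subring of elements invariant under conjugation by $\Gamma_k$. These are central in $\Lambda\Gamma_k$, and hence are scalars in $M_q(\Lambda(\!(A_k)\!))$. Those with non-zero reduction form a multiplicative set $S_k$. Its elements are invertible scalars, since $\kappa(\!(A_k)\!)$ is a field and $\m$ is nilpotent. We put
\[ \cQ_k(\Lambda)=S_k^{-1}\Lambda\Gamma_k\subseteq\cM_k(\Lambda). \]

\begin{lem}\label{quotients}
\begin{enumerate}
\item Every element of $\cQ_k(\Lambda)$ with non-zero reduction is a unit of $\cQ_k(\Lambda)$.
\item Let $y\in\cQ_k(\kappa)$ be non-zero. Then every row of $y$ is non-zero, and $\gamma\mapsto\min\supp y(\gamma,\cdot)$ is a bijection of $\Gamma_k$.
\end{enumerate}
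\end{lem}

\begin{proof}
(1) It is enough to consider $w\in\Lambda\Gamma_k$. Every element of $A_k$ has finitely many conjugates, and so is integral over $Z_k$. Thus $\Lambda\Gamma_k$ is a finitely generated $Z_k$-module, and $w$ is a root of a monic polynomial over $Z_k$. The ring $\kappa\Gamma_k$ is a domain because $\Gamma_k$ is right-orderable. Reducing the equation and cancelling a power of $w$, we find a polynomial $f$ over $Z_k$ and $s\in S_k$ with
\[ wf(w)=f(w)w\equiv s\pmod{\m\Lambda\Gamma_k}. \]
Since $\m$ is nilpotent, $w$ is a unit of $\cQ_k(\Lambda)$.

(2) Write $y=s^{-1}w$ with $w\in\kappa\Gamma_k$ non-zero. For $w$ the map in question is $\gamma\mapsto\min_{g\in\supp w}\gamma g$. By right invariance of the order it has the inverse $\gamma\mapsto\max_{g\in\supp w}\gamma g^{-1}$. Multiplying by the scalar $s^{-1}$ composes this bijection with left translation by $\min\supp s^{-1}\in A_k$.
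\end{proof}

\subsection{Locally rational matrices}

\begin{dfn}
An element $x\in\cP(\Lambda)$ is \emph{locally rational} if $\pi_k(x)\in\cQ_k(\Lambda)$ for all sufficiently large $k$. The locally rational elements form a subring $\cE(\Lambda)$ of $\cP(\Lambda)$ containing $\Lambda G$.
\end{dfn}

\begin{prop}\label{field}
\begin{enumerate}
\item Every non-zero $x\in\cE(\kappa)$ factors in $\cP(\kappa)$ as $m(1-z)$, with $m$ a monomial and $z$ positive.
\item Every element of $\cE(\Lambda)$ with non-zero reduction is a unit of $\cE(\Lambda)$. In particular, $\cE(\kappa)$ is a skew-field.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x\in\cP_k(\kappa)$. For every $a$ indexing a non-zero row, let $B_a$ be the set of $b\in\supp x(a,\cdot)$ with $\eta_k(b)$ minimal. By Lemma~\ref{ring}(3) this set is finite and non-empty, and by periodicity its diameter is at most some $D$ independent of $a$. Choose $l\geq k$ such that $\pi_l(x)\in\cQ_l(\kappa)$, and such that $N_l$ has no non-trivial element of length at most $D$.

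By Lemma~\ref{order}, $\eta_l$ is injective on every $B_a$. So $\eta_l$ attains its minimum on $\supp x(a,\cdot)$ at a unique point $v(a)$, and $v(ua)=uv(a)$ for $u\in G_l$. The row of $\pi_l(x)$ indexed by $aN_l$ then has its first non-zero entry at $v(a)N_l$. In particular $\pi_l(x)\neq0$. Lemma~\ref{quotients}(2) now shows that all rows of $x$ are non-zero, and that $v$ induces a bijection of $\Gamma_l$. Being $N_l$-equivariant, $v$ is itself a bijection of $G$.

Let $m$ be the monomial with $m(a,v(a))=x(a,v(a))$, and put $z=1-m^{-1}x$. If $z(v(a),b)\neq0$, then $x(a,b)\neq0$ and $b\neq v(a)$, so that $\Delta^l(v(a),b)>0$. Thus $z$ is positive.

(2) Let $x\in\cE(\Lambda)$ have non-zero reduction. The reduction lies in $\cE(\kappa)$, and so is a unit of $\cP(\kappa)$ by (1) and Lemma~\ref{positive}. Since $\m$ is nilpotent, $x$ is a unit of $\cP(\Lambda)$. For large $k$ the element $\pi_k(x)\in\cQ_k(\Lambda)$ is therefore a unit of $\cM_k(\Lambda)$, and has non-zero reduction. By Lemma~\ref{quotients}(1), its inverse $\pi_k(x^{-1})$ lies in $\cQ_k(\Lambda)$.
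\end{proof}

For a prime $p$ we define
\[ \cO_p=\varprojlim_n\cE(\Z/p^n)\ \subseteq\ \widehat\cP_p=\varprojlim_n\cP(\Z)/p^n. \]
Both rings contain $\Z G$ and have no $\Z$-torsion, and $\widehat\cP_p/p^n=\cP(\Z)/p^n$.

\begin{cor}\label{dvr}
Every non-zero element of $\cO_p$ is a power of $p$ times a unit. The quotient $\cO_p/p$ is a skew-field which embeds in $\cE(\F_p)$.
\end{cor}

\begin{proof}
By Proposition~\ref{field}(2), an element of $\cO_p$ with non-zero reduction is a unit. Since $\widehat\cP_p$ is $p$-adically separated, it remains to show that $\cO_p\cap p\widehat\cP_p=p\cO_p$.

Let $x\in\cE(\Z/p^{n+1})$ have zero reduction, and let $y\in\cP(\Z/p^n)$ be obtained by dividing its entries by $p$. For large $k$ we have $s\pi_k(x)=w$ with $s\in S_k$ and $w\in(\Z/p^{n+1})\Gamma_k$. The coefficients of $w$ are divisible by $p$, and dividing gives $s\pi_k(y)\in(\Z/p^n)\Gamma_k$. Hence $y$ is locally rational, as required.
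\end{proof}

\section{The vanishing theorem}

We begin with coefficients in a field.

\begin{thm}\label{overfields}
Let $G$ be a finitely generated virtually RFRS group, and let $\kappa$ be a field. Every finitely generated projective $\kappa G$-module is stably free over $\kappa H$ for some $H\leq G$ of finite index. Every element of $K_1(\kappa G)$ restricts to the class of a trivial unit in some subgroup of finite index.
\end{thm}

\begin{proof}
We may assume that $G$ is RFRS and non-trivial. The map $\kappa G\to\cP(\kappa)$ factors through the skew-field $\cE(\kappa)$. Over a skew-field every module is free and every class in $K_1$ is that of a unit. By Proposition~\ref{field}(1), the classes of the units of $\cE(\kappa)$ lie in $W(\kappa)$. Now apply Proposition~\ref{criterion}.
\end{proof}

Next we treat one prime at a time.

\begin{prop}\label{primes}
Let $G$ be a non-trivial finitely generated RFRS group. The composition
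\[ K_n(\cH(\Z G))\xrightarrow{\ \iota\ }K_n(\Z G)\longrightarrow K_n(\cP(\Z)) \]
is zero for $n=0$, and has image in $W(\Z)$ for $n=1$.
\end{prop}

\begin{proof}
Write $\cP=\cP(\Z)$. It suffices to consider $\cH_p(\Z G)$ for a prime $p$. By Lemma~\ref{natural}(1), our map is induced by the base change functor $\cH_p(\Z G)\to\cH_p(\cP)$ followed by $\iota$.

By Corollary~\ref{dvr}, every one-sided ideal of $\cO_p$ is zero or generated by a power of $p$, and every matrix over $\cO_p$ can be diagonalised by row and column operations. The finitely generated $\cO_p$-modules killed by a power of $p$ therefore form an abelian category $\cT$, whose objects are finite direct sums of modules $\cO_p/p^j$. The right $\cO_p$-module $\widehat\cP_p$ has no $p$-torsion, and so is flat. Since $\widehat\cP_p/p^j=\cP/p^j$, tensoring with $\widehat\cP_p$ and restricting scalars to $\cP$ is an exact functor $\cT\to\cH_p(\cP)$. For the same reason, base change is naturally isomorphic to the composition of exact functors
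\[ \cH_p(\Z G)\xrightarrow{\ \cO_p\otimes-\ }\cT\xrightarrow{\ \widehat\cP_p\otimes-\ }\cH_p(\cP). \]

Every object of $\cT$ has a finite filtration with quotients killed by $p$. Quillen's d\'evissage theorem \cite[\S5, Theorem 4]{Qui} thus gives $K_n(\cT)=K_n(\cO_p/p)$. So the image that we are interested in is contained in that of
\[ K_n(\cO_p/p)\longrightarrow K_n(\cP/p)\xrightarrow{\ \tau\ }K_n(\cP). \]
As $\cO_p/p$ is a skew-field, the case $n=0$ follows from Lemma~\ref{natural}(2).

For $n=1$ we need only consider a non-zero element $x$ of $\cO_p/p\subseteq\cE(\F_p)$. By Proposition~\ref{field}(1) we may write
\[ x=\delta\, m\,(1-z) \]
in $\cP(\F_p)$, where $\delta$ is a diagonal monomial, $m$ is a periodic permutation matrix, and $z$ is positive. The matrices $m$ and $z$ lift to integral matrices of the same kind. So $m(1-z)$ lifts to a unit of $\cP$ by Lemma~\ref{positive}, and is killed by $\tau$.

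Finally, let $\delta$ be $G_k$-periodic. The $G_k$-periodic diagonal matrices form a subring $\Z^q\subseteq\cP$, and $\delta$ is a unit of $\Z^q/p$. By naturality of $\tau$, the class $\tau[\delta]$ lies in the image of $K_1(\Z^q)=\{\pm1\}^q$. This image consists of classes of monomials.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a finitely generated virtually RFRS group. For every element $\alpha$ of $\widetilde K_0(\Z G)$ or of $\Wh(G)$ there exists a subgroup $H\leq G$ of finite index such that the restriction of $\alpha$ to $H$ is zero.
\end{thm}

\begin{proof}
We are free to replace $G$ by a subgroup of finite index, and so we may assume that $G$ is RFRS. Since $\widetilde K_0(\Z)$ and $\Wh(1)$ vanish, we may also assume that $G$ is infinite. Lift $\alpha$ to $\beta\in K_n(\Z G)$, where $n\in\{0,1\}$.

By Theorem~\ref{overfields}, after passing to a subgroup of finite index the image of $\beta$ in $K_n(\Q G)$ is a multiple of $[\Q G]$ if $n=0$, and is the class of a trivial unit $\lambda g$ if $n=1$. In the latter case, applying the augmentation and the determinant shows that $\lambda$ is the determinant of an invertible integral matrix, so $\lambda=\pm1$. In both cases we can therefore change the lift $\beta$ so that it maps to zero in $K_n(\Q G)$.

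By Theorem~\ref{localisation}, $\beta$ now comes from $K_n(\cH(\Z G))$. Proposition~\ref{primes} tells us that its image in $K_n(\cP(\Z))$ is zero if $n=0$, and lies in $W(\Z)$ if $n=1$. When $n=0$, write $\beta=[P]-[\Z G^r]$; then $\cP(\Z)\otimes_{\Z G}P$ is stably free. In both cases Proposition~\ref{criterion} with $\Lambda=\Z$ provides the desired subgroup.
\end{proof}

\begin{rmk}
Subgroups of finite index enter the argument for two reasons: they supply the characters $\psi$, and they kill the Nil classes in Proposition~\ref{descent}. We do not know how to avoid either use.
\end{rmk}

\section{Finite complexes and fibring}

The universal cover of a connected finite cover of $X$ is that of $X$, and its chain complex is obtained by restricting scalars. Hence finiteness obstructions and Whitehead torsions of finite covers are the restrictions of those of the base. All fundamental groups in this section are finitely generated.

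\begin{cor}\label{finite}
A connected finitely dominated CW-complex with virtually RFRS fundamental group has a finite cover which is homotopy equivalent to a finite complex. A virtually RFRS group of type $\mathrm{FP}$ is virtually of type $\mathrm{FL}$; if it is also finitely presented, then it is virtually of type $\mathrm{F}$.
\end{cor}

\begin{proof}
A finitely dominated complex is homotopy equivalent to a finite one precisely when its obstruction in $\widetilde K_0$ vanishes \cite{Wall}. Likewise, a group of type $\mathrm{FP}$ is of type $\mathrm{FL}$ precisely when the alternating sum of the terms of a finite projective resolution of $\Z$ vanishes in $\widetilde K_0$, and a finitely presented group of type $\mathrm{FL}$ is of type $\mathrm F$ \cite[Sections VIII.6 and VIII.7]{Bro}. Now apply Theorem~\ref{main}.
\end{proof}

In particular, a finitely presented virtually RFRS Poincar\'e duality group is virtually the fundamental group of a finite aspherical complex.

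\begin{cor}\label{simple}
Let $G$ be virtually RFRS.
\begin{enumerate}
\item Every homotopy equivalence between finite connected CW-complexes with fundamental group $G$ lifts to a simple homotopy equivalence between connected finite covers.
\item Every compact connected smooth $h$-cobordism of dimension at least $6$ with fundamental group $G$ has a finite cover which is a product.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the Whitehead torsion. For (2), conclude with the $s$-cobordism theorem.
\end{proof}

For the last application we use the fibring theorem of Farrell \cite{Far} and Siebenmann \cite{Sie} in the following form (see also \cite{FLS}).

\begin{thm}[Farrell, Siebenmann]\label{farrell}
A closed connected smooth manifold of dimension at least $6$ fibres over the circle if it is simple homotopy equivalent to the mapping torus of a cellular self homotopy equivalence of a finite connected CW-complex.
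\end{thm}

\begin{cor}\label{fibring}
Let $M$ be a closed connected smooth manifold of dimension at least $6$ with virtually RFRS fundamental group. Then $M$ virtually fibres over the circle if and only if some finite cover of $M$ has a connected, finitely dominated, infinite cyclic cover.
\end{cor}

\begin{proof}
The condition is clearly necessary. Conversely, we may assume that $M$ itself has such a cover $\overline M$. Write $\pi_1(M)=N\rtimes\Z$ with $N=\pi_1(\overline M)$. The group $N$ is finitely generated and virtually RFRS. By Corollary~\ref{finite}, it has a subgroup $N'$ of finite index whose associated cover of $\overline M$ is homotopy equivalent to a finite complex $K$. Shrinking $N'$, we may take it to be characteristic in $N$. The finite cover of $M$ corresponding to $N'\rtimes\Z$ is then homotopy equivalent to the mapping torus of a cellular homotopy equivalence $f\colon K\to K$.

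By Corollary~\ref{simple}(1), a further finite cover of $M$ is simple homotopy equivalent to a connected finite cover of this mapping torus. The latter is a cyclic union of mapping cylinders of lifts of $f$. It is therefore simple homotopy equivalent to the mapping torus of the composition of these lifts \cite[\S5]{Coh}, which is a self homotopy equivalence of a connected finite cover of $K$. Theorem~\ref{farrell} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{BL} A.~Bartels and W.~L\"uck, \emph{The Borel Conjecture for hyperbolic and $\mathrm{CAT}(0)$-groups}, Ann. of Math. \textbf{175} (2012), 631--689.

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. \textbf{172} (2008), 29--70.

\bibitem{Bro} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

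\bibitem{Coh} M.~M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem{Dub} N.~I. Dubrovin, \emph{Invertibility of the group ring of a right-ordered group over a division ring}, Mat. Zametki \textbf{42} (1987), 508--518.

\bibitem{Far} F.~T. Farrell, \emph{The obstruction to fibering a manifold over a circle}, Indiana Univ. Math. J. \textbf{21} (1971), 315--346.

\bibitem{FarNil} F.~T. Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. \textbf{65} (1977), 215--216.

\bibitem{FH} F.~T. Farrell and W.~C. Hsiang, \emph{The Whitehead group of poly-(finite or cyclic) groups}, J. London Math. Soc. \textbf{24} (1981), 308--324.

\bibitem{FLS} F.~T. Farrell, W.~L\"uck and W.~Steimle, \emph{Obstructions to fibering a manifold}, Geom. Dedicata \textbf{148} (2010), 35--69.

\bibitem{Fis} S.~P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. \textbf{160} (2024).

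\bibitem{FK} F.~Funke and D.~Kielak, \emph{Alexander and Thurston norms, and the Bieri--Neumann--Strebel invariants for free-by-cyclic groups}, Geom. Topol. \textbf{22} (2018), 2647--2696.

\bibitem{Gra} D.~Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. 551, Springer, 1976, 217--240.

\bibitem{JZ} A.~Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. \textbf{27} (2021), Paper No. 74.

\bibitem{Kie} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem{LR} W.~L\"uck and H.~Reich, \emph{The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem{Neu} B.~H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.

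\bibitem{OS} B.~Okun and K.~Schreve, \emph{Orders and fibering}, preprint, 2024.

\bibitem{PR} A.~V. Pajitnov and A.~A. Ranicki, \emph{The Whitehead group of the Novikov ring}, $K$-Theory \textbf{21} (2000), 325--365.

\bibitem{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie des groupes discrets}, Prospects in mathematics, Ann. of Math. Studies 70, Princeton Univ. Press, 1971, 77--169.

\bibitem{Sie} L.~C. Siebenmann, \emph{A total Whitehead torsion obstruction to fibering over the circle}, Comment. Math. Helv. \textbf{45} (1970), 1--48.

\bibitem{Wald} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. \textbf{108} (1978), 135--256.

\bibitem{Wall} C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

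\bibitem{Weg} C.~Wegner, \emph{The Farrell--Jones conjecture for virtually solvable groups}, J. Topol. \textbf{8} (2015), 975--1016.

\end{thebibliography}

\end{document}
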